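\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{nthm}{Theorem}[section]
\newtheorem{nlemma}[nthm]{Lemma}
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{defi}[nthm]{Definition}
\newtheorem{remark}[nthm]{Remark}
\newtheorem{intthm}{Theorem}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{On Bessel functions and Gamma Conjecture $1$ for twistor bundles of hyperbolic $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hugtenburg's theorem that Gamma Conjecture $1$ holds for the twistor bundle of a hyperbolic $6$-manifold with vanishing Stiefel--Whitney classes. We solve the quantum differential equation by a single series of modified Bessel functions, and show that the coefficients of this series add up to the Gamma class. The Bessel functions all have the same leading asymptotics, so the theorem follows by dominated convergence. No descendent invariants or multiple zeta values have to be computed. We also show, by rescaling a basis, that the quantum connection has unramified exponential type.
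\end{abstract}

\section{Introduction}

\begin{defi}
Let $X$ be an almost complex manifold, and let $\delta_j$ be the Chern roots of $TX$. With $\gamma$ denoting Euler's constant, the Gamma class of $X$ is
\begin{equation}
\Gamma_X := \prod_j \Gamma(1+\delta_j) = \exp\Big(-\gamma c_1 + \sum_{k\geq 2}(-1)^k (k-1)!\,\zeta(k)\, ch_k(TX)\Big).
\end{equation}
\end{defi}

When $X$ is a closed monotone symplectic manifold, its quantum differential equation along the anticanonical line has a distinguished $H^*(X)$-valued solution $J(t) = t^{c_1}(1+O(t))$, the $J$-function. We recall its construction in Section \ref{sect: qde}. Write $\langle J(t), pt\rangle$ for its component in $H^0(X)=\CC$. The following property was introduced by Galkin, Golyshev and Iritani \cite{GGI}.

\begin{defi}
Gamma Conjecture $1$ holds for $X$ if
\begin{equation}
\lim_{t\to+\infty}\frac{J(t)}{\langle J(t),pt\rangle} = \Gamma_X .
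\end{equation}
\end{defi}

Known cases among Fano manifolds include Grassmannians \cite{GGI}, threefolds of Picard rank one \cite{GoZ} and del Pezzo surfaces \cite{HKLY}. There are also toric Fano manifolds for which the conjecture in its original form fails \cite{GHIKLS}.

Throughout, $M$ is a closed connected oriented hyperbolic $6$-manifold with vanishing Stiefel--Whitney classes, and $\tau: Z\to M$ is its twistor bundle. The fibre over $p\in M$ is the space $SO(6)/U(3)\cong\mathbb{CP}^3$ of positive orthogonal complex structures on $T_pM$. With Reznikov's symplectic form \cite{Rez}, the manifold $Z$ is monotone \cite{FP}, although it has no K\"ahler structure. Its quantum cohomology was determined by Evans \cite{Evans}. We give new proofs of the following two theorems of Hugtenburg \cite{Hug}.

\begin{intthm}
\label{thm: gamma}
Gamma Conjecture $1$ holds for $Z$.
\end{intthm}

\begin{intthm}
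\label{thm: exp}
The quantum connection $\nabla_{\frac{d}{du}}$ of $Z$ has unramified exponential type.
\end{intthm}

\begin{remark}
Chen \cite{Chen} has since proved Theorem \ref{thm: exp} for every closed monotone symplectic manifold, by reduction modulo primes. We include it because for $Z$ it takes only a few lines. It is not used in the proof of Theorem \ref{thm: gamma}.
\end{remark}

\subsection{A closed formula for the $J$-function}

Let $\al=c_1(Z)$. Let $\HH\subset TZ$ be the horizontal distribution with its tautological complex structure, and put $\ep=c_3(\HH^*)$. Up to sign, $\ep$ is the pullback of the Euler class of $M$. We write $I_\nu$ for the modified Bessel function of the first kind. Our main computation is:

\begin{intthm}
\label{thm: J}
For all $t>0$, the $J$-function of $Z$ is given by
\begin{equation}
\label{eq: J}
J(t)=\Gamma(1+\al)\Big(I_\al(2t)+16\ep\sum_{k\geq 1}\frac{I_{\al+2k}(2t)}{(\al+2k)^3}\Big).
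\end{equation}
\end{intthm}

This should be compared with Proposition \ref{prop: gamma class}, which says that
\begin{equation}
\label{eq: Gamma}
\Gamma_Z=\Gamma(1+\al)\Big(1+16\ep\sum_{k\geq 1}\frac{1}{(\al+2k)^3}\Big).
\end{equation}
Since $\langle J(t),pt\rangle=I_0(2t)$ and $I_\nu(2t)/I_0(2t)\to 1$ for each $\nu$, Theorem \ref{thm: gamma} amounts to taking the limit term by term. Bessel functions appear because the quantum differential equation of $Z$ is the square of Bessel's operator, perturbed by a multiple of $\ep$, and $\ep^2=0$.

\begin{remark}
To our knowledge, the only earlier proof of Theorem \ref{thm: gamma} is the one in \cite{Hug}. It has three steps. The Taylor coefficients of $J$ are found as nested harmonic sums, by a recursion on descendent invariants. A Laplace method for power series then converts the conjecture into a limit of these coefficients. Finally that limit is evaluated degree by degree, using computer algebra and relations between multiple zeta values. The second step has been developed further by Hau \cite{Hau} and by Hu, Ke and Lu \cite{HKL}. Our proof needs none of the three steps.
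\end{remark}

\subsection{Sources and conventions}

Like \cite{Hug}, we start from Evans' calculation of quantum multiplication by $c_1$ (Theorem \ref{thm: Evans}). No result proved in \cite{Hug} is used. Series of Bessel functions such as \eqref{eq: J} are classical Neumann series \cite[Chapter~XVI]{Wat}. Writing the Gamma class as an infinite product is a familiar device, see \cite[Section~2]{Hug}. Dominated convergence was applied to a different representation of a $J$-function in \cite[Section~8]{GI}. What we add is the factorised equation \eqref{eq: qde}, its solution \eqref{eq: J}, and the matching expression \eqref{eq: Gamma}.

Cohomology has complex coefficients, and juxtaposition denotes the cup product. We write $y$ for $\tau^*y$ when $y\in H^*(M)$. If $f$ is holomorphic near $c\in\CC$, then $f(c+\al)$ means the finite sum $\sum_j f^{(j)}(c)\al^j/j!$. Identities between holomorphic functions, including locally uniform limits, remain true after this substitution. We fix a submultiplicative norm on $H^*(Z)$. As $\al$ is nilpotent, there is a constant $C_0$ with
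\begin{equation}
\label{eq: norm}
\|(\al+j)^{-1}\|\leq C_0/j \qquad\text{for all integers } j\geq 1.
\end{equation}

\section{The Gamma class of the twistor bundles}
\label{sect: gamma class}

We use two facts about the topology of $Z$, both recalled in \cite[Section~3]{Evans}. First, for the almost complex structure compatible with Reznikov's form we have
\begin{equation}
TZ\cong \HH\oplus\Lambda^2\HH^*,
\end{equation}
and the real bundle underlying $\HH$ is $\tau^*TM$. Second, the real Pontryagin classes of a hyperbolic manifold vanish, by a theorem of Chern \cite{Chern}.

Let $x_1,x_2,x_3$ be the Chern roots of $\HH^*$. The roots of $TZ$ are then the $-x_i$ and the $x_i+x_j$ with $i<j$. Hence $\al=x_1+x_2+x_3$ and $\ep=x_1x_2x_3$, and the last three roots can be written as $\al-x_i$. The vanishing of the Pontryagin classes says that
\begin{equation}
\label{eq: pont}
\prod_{i=1}^3(1-x_i^2)=1 .
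\end{equation}
This gives the following relations, which are also found in \cite{Evans}.

\begin{nlemma}
\label{lem: relations}
We have $c_2(\HH^*)=\al^2/2$, \ $\al^4=8\ep\al$ \ and \ $\ep^2=0$.
\end{nlemma}
\begin{proof}
Write $c_2=c_2(\HH^*)$. By \eqref{eq: pont}, the classes
\[
\sum_i x_i^2=\al^2-2c_2,\qquad \sum_{i<j}x_i^2x_j^2=c_2^2-2\ep\al,\qquad x_1^2x_2^2x_3^2=\ep^2
\]
are all zero.
\end{proof}

\begin{nprop}
\label{prop: gamma class}
The Gamma class of $Z$ is given by \eqref{eq: Gamma}.
\end{nprop}
\begin{proof}
The product $\prod_i\Gamma(1+x_i)\Gamma(1-x_i)$ is a symmetric power series in the $x_i^2$ with constant term $1$. By \eqref{eq: pont} it equals $1$. Therefore
\begin{equation}
\label{eq: product}
\frac{\Gamma_Z}{\Gamma(1+\al)}=\frac{\prod_i\Gamma(1+\al-x_i)}{\Gamma(1+\al)\prod_i\Gamma(1+x_i)}
=\prod_{k\geq1}\frac{(k+\al)\prod_i(k+x_i)}{k\prod_i(k+\al-x_i)} .
\end{equation}
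For the second equality we used Euler's product $\Gamma(1+z)=\prod_{k\geq1}(1+\frac1k)^z\frac{k}{k+z}$. The powers of $1+\frac1k$ cancel because $\sum_i(\al-x_i)=\al+\sum_ix_i$.

Put $s=k+\al/2$. By Lemma \ref{lem: relations}, the numerator of the $k$-th factor is
\[
(k+\al)\big(k^3+\al k^2+\tfrac12\al^2k+\ep\big)=s^4-\tfrac1{16}\al^4+\ep(k+\al)=s^4+\ep s .
\]
This is an identity of polynomials in $k$. The substitution $k\mapsto-k-\al$ turns the numerator into the denominator and $s$ into $-s$, so the denominator is $s^4-\ep s$. Since $\ep^2=0$, the $k$-th factor is
\[
\frac{s^4+\ep s}{s^4-\ep s}=1+\frac{2\ep}{s^3}=1+\frac{16\ep}{(\al+2k)^3}.
\]
Multiplying these factors, and using $\ep^2=0$ again, gives \eqref{eq: Gamma}.
\end{proof}

\section{Quantum differential equations}
\label{sect: qde}

Let $X$ be a closed monotone symplectic manifold. Let $\star_t$ be the small quantum product in which spheres of class $\beta$ have weight $t^{c_1(\beta)}$, and write
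\[
A(t):=c_1\star_t=c_1+\sum_{m\geq1}A_mt^m,\qquad \theta:=t\frac{d}{dt},\qquad t^{c_1}:=e^{c_1\log t}.
\]
Consider formal series $\JJ=t^{c_1}\sum_{n\geq0}T_nt^n$, with $T_n\in\operatorname{End}H^*(X)$, which satisfy
\begin{equation}
\label{eq: fundamental}
\theta\JJ=\JJ\circ A(t).
\end{equation}
In terms of coefficients this reads $nT_n+[c_1,T_n]=\sum_{m=1}^nT_{n-m}A_m$. The operator $[c_1,\,\cdot\,]$ is nilpotent, so a solution is determined by $T_0$, and there is a solution with $T_0=\mathrm{id}$. From now on $\JJ$ denotes this solution. It is the inverse of the fundamental solution of the quantum connection $\theta+A(t)$.

\begin{defi}
The $J$-function of $X$ is $J(t):=\JJ(1)\in t^{c_1}\big(1+tH^*(X)[[t]]\big)$, the image of the unit class under $\JJ$.
\end{defi}

This is the usual generating series of one-point descendent invariants, restricted to the anticanonical line; see \cite[Chapter~10]{CK} or \cite[Section~3.6]{GGI}.

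\begin{nlemma}
\label{lem: commute}
If cup product with a class $e\in H^*(X)$ commutes with $A(t)$, then it commutes with $\JJ$.
\end{nlemma}
\begin{proof}
Both $e\circ\JJ$ and $\JJ\circ e$ are solutions of \eqref{eq: fundamental} with $T_0=e$.
\end{proof}

\section{Laplace's method for Bessel functions}
\label{sect: bessel}

For $t>0$ and $\nu\in\CC$, set
\begin{equation}
\label{eq: B}
B_\nu(t):=I_\nu(2t)=\sum_{m\geq0}\frac{t^{\nu+2m}}{m!\,\Gamma(\nu+m+1)},\qquad L:=\theta^2-4t^2 .
\end{equation}
The function $B_\nu(t)$ is entire in $\nu$. Applying $\theta\mp\nu$ term by term gives
\begin{equation}
\label{eq: raise}
(\theta-\nu)B_\nu=2tB_{\nu+1},\qquad(\theta+\nu)B_\nu=2tB_{\nu-1},
\end{equation}
and the series also satisfies Bessel's equation
\begin{equation}
\label{eq: bessel}
LB_\nu=\nu^2B_\nu .
\end{equation}
We apply these with $\nu=\al+2k$. Note that $B_{\al+2k}$ lies in $t^{\al+2k}H^*(Z)[[t]]$, so sums over $k\geq0$ make sense as formal series.

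\begin{nlemma}
\label{lem: neumann}
As formal series, $\theta B_\al=\al B_\al+2\sum_{k\geq1}(\al+2k)B_{\al+2k}$.
\end{nlemma}
\begin{proof}
By \eqref{eq: raise} we have $(\theta-\nu)B_\nu=(\theta+\nu+2)B_{\nu+2}$, that is,
\[
\theta B_\nu-\theta B_{\nu+2}=\nu B_\nu+(\nu+2)B_{\nu+2}.
\]
Sum over $\nu=\al,\al+2,\al+4,\dots$. The left-hand side telescopes.
\end{proof}

The one estimate we need is the following.

\begin{nlemma}
\label{lem: asymptotics}
The ratio $B_{\al+2k}(t)/B_0(t)$ is bounded uniformly in $k\geq0$ and $t\geq1$. For each fixed $k$, it tends to $1$ as $t\to+\infty$.
\end{nlemma}
\begin{proof}
Schl\"afli's integral \cite[10.32.4]{DLMF} states that, for all $\nu\in\CC$ and $t>0$,
\[
B_\nu(t)=\frac1\pi\int_0^\pi e^{2t\cos\phi}\cos(\nu\phi)\,d\phi-\frac{\sin\pi\nu}{\pi}\int_0^\infty e^{-2t\cosh r-\nu r}\,dr .
\]
The case $\nu=0$ shows that $dm_t:=e^{2t\cos\phi}d\phi/(\pi B_0(t))$ is a probability measure on $[0,\pi]$. Now take $\nu=\al+2k$. Then $\sin\pi\nu=\sin\pi\al$, and $e^{-\nu r}=e^{-2kr}e^{-\al r}$, where $e^{-\al r}$ is a polynomial in $r$. So the second term is bounded uniformly in $k\geq0$ and $t\geq1$, and in this range
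\[
\frac{B_{\al+2k}(t)}{B_0(t)}=\int_0^\pi\cos\big((\al+2k)\phi\big)\,dm_t+O\Big(\frac1{B_0(t)}\Big).
\]
The integrand equals $\cos(2k\phi)\cos(\al\phi)-\sin(2k\phi)\sin(\al\phi)$, so it is bounded independently of $k$. As $B_0(t)\geq1+t^2$, the first claim follows, and the error term tends to $0$. Finally, for $0<\delta<\pi$,
\[
m_t([\delta,\pi])\leq\frac{\pi e^{2t\cos\delta}}{(\delta/2)\,e^{2t\cos(\delta/2)}}\longrightarrow0 .
\]
Hence the integral tends to the value of the integrand at $\phi=0$, which is $1$.
\end{proof}

\section{The $J$-function of the twistor bundles}
\label{sect: J}

We begin with the geometric input.

\begin{nthm}[{Evans \cite[Theorem~A and Corollary~5]{Evans}}]
\label{thm: Evans}
The classes $1,\al,\al^2,\al^3$ form a basis of $H^*(Z)$ as a module over $H^*(M)$. For every $y\in H^*(M)$,
\begin{equation}
\label{eq: Evans}
\begin{aligned}
\al\star_t y&=\al y, &\qquad \al\star_t(\al y)&=\al^2y+4t^2y,\\
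\al\star_t(\al^2y)&=\al^3y, &\qquad \al\star_t(\al^3y)&=\al^4y+4t^2\al^2y .
\end{aligned}
\end{equation}
\end{nthm}

\begin{remark}
Evans' Novikov variable is $q=t^2$, since $c_1$ takes the value $2$ on a line in a fibre. He states the result in terms of quantum powers of $\al$, and the arXiv version of his paper includes an erratum. We have used cup powers, as in the corrected matrices of \cite[Theorem~6.1]{Hug}. Leaving the classical term $\al^4y$ unexpanded makes \eqref{eq: Evans} independent of the sign convention for the Euler class.
\end{remark}

\begin{nprop}
\label{prop: qde}
The $J$-function of $Z$ is the unique series in $t^\al\big(1+tH^*(Z)[[t]]\big)$ which satisfies
\begin{equation}
\label{eq: qde}
L^2J=8\ep\,\theta J .
\end{equation}
\end{nprop}
\begin{proof}
The class $\ep$ is pulled back from $M$, so by \eqref{eq: Evans} it commutes with $\al\star_t$. By Lemma \ref{lem: commute} it commutes with $\JJ$. Equation \eqref{eq: fundamental} says that $\theta\JJ(a)=\JJ(\al\star_ta)$ for $a\in H^*(Z)$. Using \eqref{eq: Evans} with $y=1$, and $\al^4=8\ep\al$, we get
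\begin{align*}
\theta J&=\JJ(\al), & \theta\JJ(\al)&=\JJ(\al^2)+4t^2J,\\
\theta\JJ(\al^2)&=\JJ(\al^3), & \theta\JJ(\al^3)&=8\ep\JJ(\al)+4t^2\JJ(\al^2).
\end{align*}
The first row gives $LJ=\JJ(\al^2)$. The second gives $L\JJ(\al^2)=8\ep\JJ(\al)=8\ep\,\theta J$. This proves \eqref{eq: qde}.

Suppose $t^\al\sum_nF_nt^n$ solves \eqref{eq: qde}. Comparing coefficients of $t^{\al+n}$ expresses $\big((\al+n)^4-8\ep(\al+n)\big)F_n$ in terms of $F_{n-2}$ and $F_{n-4}$. For $n\geq1$ the first factor is $n^4$ plus a nilpotent class, hence invertible. So $F_0$ determines the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: J}]
Consider the formal series
\[
F:=B_\al+16\ep\sum_{k\geq1}\frac{B_{\al+2k}}{(\al+2k)^3}.
\]
We apply, in turn, Bessel's equation \eqref{eq: bessel}, the relation $\al^4=8\ep\al$, Lemma \ref{lem: neumann} and the relation $\ep^2=0$:
\begin{align*}
L^2F&=\al^4B_\al+16\ep\sum_{k\geq1}(\al+2k)B_{\al+2k}\\
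&=8\ep\Big(\al B_\al+2\sum_{k\geq1}(\al+2k)B_{\al+2k}\Big)=8\ep\,\theta B_\al=8\ep\,\theta F .
\end{align*}
By \eqref{eq: B}, the series $\Gamma(1+\al)F$ lies in $t^\al\big(1+tH^*(Z)[[t]]\big)$. So it equals $J$, by Proposition \ref{prop: qde}.

It remains to see that this formal identity is an identity of functions. We have
\[
\Gamma(1+\al)\,t^{-\al}B_{\al+2k}(t)=\sum_{m\geq0}\frac{t^{2k+2m}}{m!\,(\al+1)(\al+2)\cdots(\al+2k+m)}.
\]
By \eqref{eq: norm}, the term with index $(k,m)\neq(0,0)$ has norm at most $\frac{(C_0t)^{2k}}{(2k)!}\cdot\frac{(C_0t^2)^m}{m!}$, and the factors $(\al+2k)^{-3}$, $k\geq1$, are bounded. Hence the double series in \eqref{eq: J} converges absolutely for every $t>0$, and may be summed in any order.
\end{proof}

\begin{remark}
As a check, the coefficient of $t^{\al+2}$ in \eqref{eq: J} is
\[
\frac1{\al+1}+\frac{16\ep}{(\al+1)(\al+2)^4}=1-\al+\al^2-\al^3+\ep\big(1+5\al-\tfrac52\al^2\big).
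\]
This agrees with the degree one case of the formula in \cite[Section~6]{Hug}, where $-\ep$ is denoted by $\tau^*\chi$.
\end{remark}

\section{Proof of Gamma Conjecture $1$ for the twistor bundles}
\label{sect: proof}

\begin{proof}[Proof of Theorem \ref{thm: gamma}]
The degree zero component of \eqref{eq: J} is obtained by setting $\al=\ep=0$, so $\langle J(t),pt\rangle=B_0(t)$. Thus
\[
\frac{J(t)}{\langle J(t),pt\rangle}=\Gamma(1+\al)\Big(\frac{B_\al(t)}{B_0(t)}+16\ep\sum_{k\geq1}\frac1{(\al+2k)^3}\,\frac{B_{\al+2k}(t)}{B_0(t)}\Big).
\]
By \eqref{eq: norm} and Lemma \ref{lem: asymptotics}, the $k$-th summand is $O(k^{-3})$ uniformly in $t\geq1$, and each ratio of Bessel functions tends to $1$. Dominated convergence and Proposition \ref{prop: gamma class} now give
\[
\lim_{t\to+\infty}\frac{J(t)}{\langle J(t),pt\rangle}=\Gamma(1+\al)\Big(1+16\ep\sum_{k\geq1}\frac1{(\al+2k)^3}\Big)=\Gamma_Z .\qedhere
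\]
\end{proof}

\section{Unramified exponential type}
\label{sect: exp}

Let $\mu$ act on $H^p(Z)$ as multiplication by $(p-6)/2$. The connection in Theorem \ref{thm: exp} is
\begin{equation}
\nabla_{\frac{d}{du}}=\frac d{du}+\frac\mu u+\frac{\al\star_1}{u^2}\qquad\text{on } H^*(Z)((u)).
\end{equation}
For $w\in\CC$, let $\E^{-w/u}$ denote $\CC((u))$ with the connection $\frac d{du}+\frac w{u^2}$.

\begin{defi}
A connection over $\CC((u))$ is regular singular if its matrix in some basis has at most a simple pole. It has unramified exponential type if it is a finite direct sum of connections $\E^{-w/u}\otimes R_w$, with each $R_w$ regular singular.
\end{defi}

We need the classical formal splitting lemma.

\begin{nlemma}[{\cite[Section~11]{Was}}]
\label{lem: splitting}
Let $K(u)$ be a square matrix over $\CC[[u]]$. Then $\frac d{du}+u^{-2}K(u)$ can be brought, by a gauge transformation of the form $\mathrm{id}+O(u)$, to a connection which is block diagonal with respect to the generalised eigenspaces of $K(0)$.
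\end{nlemma}

Such a transformation does not change $K(0)$. If $K(0)$ is diagonalisable, the block of eigenvalue $w$ therefore has the form $\frac d{du}+\frac w{u^2}\mathrm{id}+O(u^{-1})$, and the connection has unramified exponential type. The operator $\al\star_1$ is not diagonalisable, but rescaling a basis removes its Jordan blocks from the leading term.

\begin{proof}[Proof of Theorem \ref{thm: exp}]
For homogeneous $y\in H^*(M)$ and $0\leq j\leq3$, put
\[
e_j(y):=u^{-\deg y-\lfloor j/2\rfloor}\,\al^jy .
\]
As $y$ runs through a homogeneous basis of $H^*(M)$, these elements form a basis of $H^*(Z)((u))$. By \eqref{eq: Evans} and Lemma \ref{lem: relations},
\begin{align*}
\al\star_1e_0(y)&=e_1(y), & \al\star_1e_1(y)&=4e_0(y)+u\,e_2(y),\\
\al\star_1e_2(y)&=e_3(y), & \al\star_1e_3(y)&=4e_2(y)+8u^5e_1(\ep y).
\end{align*}
The operator $\frac d{du}+\frac\mu u$ sends each $e_j(y)$ to a constant multiple of $u^{-1}e_j(y)$. So in this basis the connection is $\frac d{du}+u^{-2}K(u)$, where $K(u)$ is polynomial and $K(0)$ is a direct sum of copies of $\left(\begin{smallmatrix}0&4\\1&0\end{smallmatrix}\right)$. This matrix is diagonalisable with eigenvalues $\pm2$. By Lemma \ref{lem: splitting}, the connection is isomorphic to $(\E^{-2/u}\otimes R_2)\oplus(\E^{2/u}\otimes R_{-2})$ with $R_{\pm2}$ regular singular.
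\end{proof}

\end{document}
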